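# Induced nilpotent covers and birational geometry in good characteristic

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a simply connected semisimple group over an algebraically closed field $k$, and let $\mathcal O$ be a nilpotent orbit in its Lie algebra $\mathfrak g$. A *nilpotent cover* is a connected, $G$-equivariant, finite étale cover $\mathbb O\to\mathcal O$. Put $X=\operatorname{Spec}k[\mathbb O]$. For the trivial cover, $X$ is the normalization of $\bar{\mathcal O}$. Let $P$ be a parabolic subgroup with Levi factor $L$ and nilradical $\mathfrak n$. A nilpotent cover for $L$, with affinization $X'$, induces a nilpotent cover for $G$ together with a projective birational map
$$G\times^P(\mathfrak n\times X')\to X,$$
called a *generalized Springer map*.

For $k=\mathbf C$ and $\mathbb O=\mathcal O$, Namikawa [Na 1] conjectured that all $\mathbf Q$-factorial terminalizations of $X$ are generalized Springer maps and are joined by Mukai flops. He proved this for classical $\mathfrak g$, where the flops have type $A$ or $D$. Fu [Fu 2] settled the exceptional algebras, which require four flops of type $E_6$, and Losev [Lo] gave a uniform construction of the terminalization. For covers, terminalizations were constructed by Namikawa [Na 3], Matvieievskyi [Ma], and Losev, Mason-Brown and Matvieievskyi [LMM]. Westaway [We] tabulated them in exceptional types. In [Na 4] the terminalizations of universal covers are related by twists of parabolic subgroups and are counted.

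These works leave two questions. First, they are all in characteristic zero, and their general arguments use the minimal model program [BCHM] or Poisson deformations. In positive characteristic no general theorem supplies even one terminalization. Second, to my knowledge the list of Mukai flops has not been extended to covers, even over $\mathbf C$. This paper answers both.

**Theorem.** *Assume that the characteristic of $k$ is zero or good for $G$, and let $\mathbb O$ be any nilpotent cover. Then $X$ has a $\mathbf Q$-factorial terminalization. Every $\mathbf Q$-factorial terminalization is a generalized Springer map, and they are given by the same data as over $\mathbf C$. Any two are connected by flops of the types* (A), (BCD), (E) *below. Over $\mathbf C$, every type in this list is needed for some $G$ and $\mathbb O$.*

A type consists of a simple Lie algebra, a maximal Levi subalgebra, and a nilpotent orbit in the latter (see (2.2)).

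**(A)** In $sl(da+db)$, the orbit $[d^a]\times[d^b]$ of $s(gl(da)\oplus gl(db))$, where $d\ge1$ and $a\ne b$.

**(BCD)** In $so(N+2c)$ (resp. $sp(N+2c)$), the orbit $0\times\mathcal O_\beta$ of $gl(c)\oplus so(N)$ (resp. $gl(c)\oplus sp(N)$), where:

- every odd (resp. even) positive integer $\le\beta_1$ is a member of the partition $\beta$;
- an odd number of $\beta_1,\dots,\beta_c$ are even (resp. odd), with $\beta$ padded by zeros;
- in the orthogonal case, $\beta\neq[2^{2m},1^2]$ for all $m\ge0$.

**(E)** Eleven exceptional types:

- in $E_6$: $(D_5,0)$, $(A_4+A_1,0)$, $(D_5,[2^2,1^6])$, $(D_5,[3,2^2,1^3])$, $(D_5,[3^2,1^4])$;
- in $E_7$: $(E_6,A_1)$, $(D_6,[3,2^2,1^5])$;
- in $E_8$: $(E_7,(3A_1)')$, $(E_6+A_1,A_1\times0)$, $(D_7,[2^4,1^6])$, $(D_7,[3^3,2^2,1])$.

The Mukai flops of [Na 1] and [Fu 2] are (A) with $d=1$, (BCD) with $N=0$, and the first four types in $E_6$. Only these occur for trivial covers, so Namikawa's conjecture holds as stated in every good characteristic. Bad characteristic is not treated here.

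The main step is to show that terminality is unchanged by reduction modulo $p$. We read terminality off the boundary divisors of the Jacobson–Morozov resolution. Geometric reductivity shows that these divisors stay prime modulo $p$, and Abhyankar's lemma then controls the ramification of the cover. Once one terminalization is known, we find the others by the chamber argument of [Na 1], [Na 2], [Na 4], in a form that needs no vanishing theorem. The flops are classified by counting characters of stabilizers.

**Notations and convention.** Let $p\ge0$ be the characteristic of $k$. Let $X$ be a normal variety with $K_X$ Cartier. We call $X$ *terminal* if every exceptional prime divisor on a normal variety birational over $X$ has positive discrepancy. A *crepant partial resolution* is a projective birational map $f:Y\to X$ with $Y$ normal and $K_Y=f^*K_X$, taken up to isomorphism over $X$. It is *small* if it has no exceptional divisor. It is a *$\mathbf Q$-factorial terminalization* if $Y$ is $\mathbf Q$-factorial and terminal. We write $\mathsf X(H)$ for the character group of $H$ and $r(H)$ for its rank.

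If $p=0$, we allow $G$ to be any connected reductive group. If $p>0$, we take $G$ to be a Levi subgroup of a product of groups of two kinds:

- simply connected simple groups, not of type $A$, for which $p$ is good;
- the groups $\{(g,t)\in GL(n)\times\mathbf G_m:\det g=t^m\}$ with $p\nmid m$.

This includes the situation of the Theorem. Indeed, replace each factor $SL(n)$ by the group of the second kind in which $m$ is the prime-to-$p$ part of $n$. Its connected center meets $SL(n)$ in an infinitesimal group, so the nilpotent orbits and their equivariant étale covers do not change. Our groups satisfy the standard hypotheses of [Ja], and we identify $\mathfrak g$ with $\mathfrak g^*$ by an invariant form.

## §1. Preliminaries

(1.1) *Nilpotent covers and Jacobson–Morozov resolutions*: We recall some facts from [Ja] and [Pr]. For $e\in\mathcal O$, the centralizer $G_e$ is smooth, and the order of $G_e/G_e^\circ$ is invertible in $k$. A cocharacter $\gamma$ associated with $e$ defines a grading $\mathfrak g=\bigoplus\mathfrak g_i$ with $e\in\mathfrak g_2$. It also defines a parabolic subgroup $P_\gamma\supset G_e$ with Levi factor $G_0$. The group $C=G_0\cap G_e$ is reductive, and $G_e$ is the semidirect product of $C$ and a connected unipotent group. The orbit $\Omega=G_0e$ is open in $\mathfrak g_2$, and $P_\gamma e=\Omega+\mathfrak g_{\ge3}$. The map
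$$Z:=G\times^{P_\gamma}\mathfrak g_{\ge2}\to\bar{\mathcal O}$$
is projective and is an isomorphism over $\mathcal O$.

Since $Z\subset T^*(G/P_\gamma)$, the Kostant–Kirillov form $\omega$ extends to $Z$ as the restriction of the canonical 2-form (cf. [Pa]). Its Pfaffian $\sigma$ is a regular form of top degree on $Z$, with no zero on $\mathcal O$.

A nilpotent cover has the form $\mathbb O=G/H$ with $G_e^\circ\subset H\subset G_e$. We call $\hat{\mathbb O}=G/G_e^\circ$ the *universal $G$-cover*. The variety $X$ is the normalization of $\bar{\mathcal O}$ in $k(\mathbb O)$. As $X\setminus\mathbb O$ has codimension at least two, $\sigma$ trivializes $K_X$. The action $t\cdot gH=g\gamma(t)H$ of $\mathbf G_m$ lifts multiplication by $t^2$ and contracts $X$ to a point. Put
$$b(\mathbb O)=r(H)-r(G),$$
and let $\tilde Z$ be the normalization of $Z$ in $k(\mathbb O)$.

**Lemma (1.1.1).** (i) *We have $\operatorname{Cl}(X)_{\mathbf Q}=\mathsf X(H)_{\mathbf Q}/\mathsf X(G)_{\mathbf Q}$, and $X$ is $\mathbf Q$-factorial if and only if $b(\mathbb O)=0$.*

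(ii) *Let $T$ be a smooth variety. Then $X\times T$ fails to be terminal if and only if there is a prime divisor $E$ of $\tilde Z$, disjoint from $\mathbb O$, such that $\tilde Z\to Z$ is étale at the generic point of $E$ and $\sigma$ does not vanish at the image of that point. In particular the answer does not depend on $T$.*

*Proof.* (i) We have $\operatorname{Cl}(X)=\operatorname{Pic}(G/H)$, and $\operatorname{Pic}(G)$ is finite. This gives the formula. Since $X$ is a normal cone, $\operatorname{Pic}(X)=0$.

(ii) Given such an $E$, the divisor $E\times T$ is exceptional over $X\times T$ and has discrepancy zero.

Conversely, let $F$ be an exceptional prime divisor on a normal variety $W$ birational over $X\times T$. We may assume that $T$ has a volume form $\tau$. As $Z\to\bar{\mathcal O}$ is proper, the rational map $W\dashrightarrow Z\times T$ is defined at the generic point of $F$. The discrepancy of $F$ is the order along $F$ of the pull-back of $\sigma\wedge\tau$. This order is nonnegative. It is zero only if the map is étale at that point and $\sigma$ is nonzero at its image. In that case $F$ maps onto a divisor of $Z\times T$, so $F$ is a divisor of $\tilde Z\times T$. Being exceptional, it has the form $E\times T$ with $E$ as stated. ∎

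It follows from (ii) that if $X$ is terminal, so is the affinization of any nilpotent cover dominating $\mathbb O$.

(1.2) *Induced covers*: Let $P=LU$ be a parabolic subgroup, with $\mathfrak p=\mathfrak l\oplus\mathfrak n$. Let $\mathbb O'=L/H'$ be a cover of a nilpotent orbit $\mathcal O'\subset\mathfrak l$, with affinization $X'$. Put
$$Y=Y(P,\mathbb O')=G\times^P(\mathfrak p\times_{\mathfrak l}X'),\qquad Y^\circ=G\times^P(\mathfrak p\times_{\mathfrak l}\mathbb O').$$
The natural map $\nu:Y\to\mathfrak g$ is projective. Its image is the closure of the induced orbit $\mathcal O$, and $\dim\mathcal O=\dim Y$ ([L-S]; see [P-S] for $p>0$). Hence $\mathbb O:=\nu^{-1}(\mathcal O)$ is a single orbit $G/H$ with $G_e^\circ\subset H\subset G_e$. We call it the *induced cover*.

The map $\nu$ factors through a birational map $Y\to X$, the generalized Springer map. The variety $Y^\circ$ is the Hamiltonian reduction of $T^*G\times\mathbb O'$ by the free action of $P$. So it is symplectic with moment map $\nu$, and its form restricts to $\omega$ on $\mathbb O$. Since $Y\setminus Y^\circ$ has codimension at least two, $Y\to X$ is crepant.

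The $\mathbf G_m$-action on $X$ lifts to $Y$, and taking the limit $t\to0$ gives the projection of $Y$ onto $\nu^{-1}(0)=G/P$. Thus $Y\to X$ determines $(P,\mathbb O')$ up to conjugacy. For $\chi\in\mathsf X(L)$, let $\mathcal L_\chi$ be the corresponding line bundle on $G/P$, pulled back to $Y$.

**Lemma (1.2.1).** (i) *$Y$ is terminal if and only if $X'$ is. If $b(\mathbb O')=0$, then $Y$ is $\mathbf Q$-factorial and $\operatorname{Cl}(Y)_{\mathbf Q}=\mathsf X(L)_{\mathbf Q}/\mathsf X(G)_{\mathbf Q}$.*

(ii) *The map $Y\to X$ has exactly $r(H')-r(H)$ exceptional prime divisors.*

(iii) *Whether $Y\to X$ is small depends on $\mathcal O'$ but not on its cover $\mathbb O'$.*

*Proof.* Locally on $G/P$, the variety $Y$ is the product of $X'$ and a smooth variety. Moreover $Y^\circ$ is an affine space bundle over $G/H'U$, so $\operatorname{Cl}(Y)_{\mathbf Q}=\mathsf X(H')_{\mathbf Q}/\mathsf X(G)_{\mathbf Q}$. With (1.1.1) this proves (i).

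The exceptional divisors are the prime divisors $E_i$ in $Y\setminus\mathbb O$. Units on $\mathbb O$ are constant, so the sequence
$$0\to\textstyle\bigoplus\mathbf Q E_i\to\operatorname{Cl}(Y)_{\mathbf Q}\to\operatorname{Pic}(\mathbb O)_{\mathbf Q}\to0$$
is exact. This proves (ii). Finally, since $X'\to\bar{\mathcal O}'$ is finite, smallness means that $(\mathcal O'+\mathfrak n)\setminus\mathcal O$ contains no divisor of $\mathcal O'+\mathfrak n$. ∎

(1.2.2). Let $P\subset Q$, and let $M\supset L$ be the Levi factor of $Q$. Form the generalized Springer map $Y^M\to X_M$ of $(P\cap M,\mathbb O')$ in $M$, and let $\mathbb O_M$ be the induced cover. Then $Y=G\times^Q(\mathfrak q\times_{\mathfrak m}Y^M)$, and we obtain a factorization
$$Y(P,\mathbb O')\to Y(Q,\mathbb O_M)\to X.$$
Locally on $G/Q$, the first map is the product of $Y^M\to X_M$ with a smooth variety. In particular these two maps have the same number of exceptional divisors.

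The next lemma adapts [Na 4], Lemmas 2 and 3.

**Lemma (1.2.3).** *Let $P$ and $P'$ have the same Levi factor $L$. The covers induced from $(P,\mathbb O')$ and $(P',\mathbb O')$ are isomorphic, in such a way that the $G$-equivariant line bundles $\mathcal L_\chi$ correspond for all $\chi\in\mathsf X(L)$.*

*Proof.* Let $\mathfrak z=\mathfrak l^L$, and let $\mathfrak z^{\rm reg}$ be the set of $z\in\mathfrak z$ with $\operatorname{ad}z$ invertible on $\mathfrak g/\mathfrak l$. The simple roots have linearly independent differentials, and the nonzero coefficients of any root are invertible in $k$. Therefore $\mathfrak z^{\rm reg}$ is the complement of finitely many hyperplanes.

Map $\mathfrak z\times X'$ to $\mathfrak l$ by addition, and put
$$\mathcal Y_P=G\times^P(\mathfrak p\times_{\mathfrak l}(\mathfrak z\times X')).$$
This variety is normal and proper over $\mathfrak z\times\mathfrak g$. If $w\in\mathfrak l$ acts invertibly on $\mathfrak n$, the orbit map $U\to w+\mathfrak n$ is an isomorphism, also in families. So over $\mathfrak z^{\rm reg}$ both $\mathcal Y_P$ and $\mathcal Y_{P'}$ equal the affine variety $G\times^L(\mathfrak z^{\rm reg}\times X')$, and the bundles $\mathcal L_\chi$ agree there.

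Consequently the two families have the same Stein factorization $\mathcal X$ over $\mathfrak z\times\mathfrak g$, and both are birational to it. Let $\mathcal X^\circ\subset\mathcal X$ be the open set over which both maps are isomorphisms. By Zariski's main theorem it contains the inverse image of $\{0\}\times\mathcal O$. This identifies the two induced covers.

The inverse image in $\mathcal X^\circ$ of a linear hyperplane of $\mathfrak z$ is a prime principal divisor. Hence the two bundles $\mathcal L_\chi$ are isomorphic on $\mathcal X^\circ$, and so on $\mathbb O$. Units on $\mathbb O$ are constant, so this isomorphism is equivariant up to a character of $G$. The connected center of $G$ acts on the two bundles in the same way, so that character is trivial. ∎

By (1.2.1) and (1.2.3), smallness depends only on $(\mathfrak l,\mathcal O')$. We then speak of a *small pair*.

We shall use the following result over $\mathbf C$.

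**Theorem (1.2.4)** ([Ma], §4.1; [LMM], §7). *Every complex nilpotent cover is induced from a cover whose affinization is $\mathbf Q$-factorial and terminal. The case $P=G$ is allowed.*

(1.3) *Reduction modulo $p$*: Assume $p>0$. Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $k$, and let $K$ be an algebraic closure of its fraction field. We replace $R$ by finite extensions when needed. In this paragraph $G$ is the split reductive $R$-group with the given root datum, and subscripts denote fibers. The invariant form is defined and non-degenerate over $R$.

The nilpotent orbits over $k$ and over $K$ have the same Bala–Carter labels. Orbits with the same label have the same dimension and share an associated cocharacter $\gamma$ of the split maximal torus [Pr]. Lift a point of $\Omega_k$ to $e\in\mathfrak g_2(R)$. By Nakayama's lemma, $[\mathfrak g_i,e]=\mathfrak g_{i+2}$ for $i\ge0$. So the orbit maps $G_0\to\mathfrak g_2$ and $G\to Z$ are smooth, and $e_K\in\Omega_K$. Let $\mathcal O\subset Z$ be the open image of the second map.

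The groups $G_e$ and $C$ are smooth over $R$, and their two fibers have isomorphic component groups ([Ha]; for smoothness see also [Co], Theorem 1.1). Since the fibers of $C$ are reductive, $C^\circ$ is a reductive $R$-group and $C/C^\circ$ is separated and étale ([Con], Proposition 3.1.3). Its fibers have the same order, so $C/C^\circ$ is a finite constant group $A$.

Through $G_e\to C\to A$, a subgroup of $A$ defines an open and closed subgroup $H\subset G_e$, and hence a finite étale cover $\mathbb O=G/H\to\mathcal O$. We say that $\mathbb O_k$ and $\mathbb O_K$ *correspond*. Every nilpotent cover over either field arises in this way. Covers over $K$ are defined over $\bar{\mathbf Q}$, and the criteria (1.1.1) and (1.2.1) are unchanged by extension of an algebraically closed field. We may therefore regard $\mathbb O_K$ as a complex cover.

(1.3.1). Let $e^*\in\mathfrak g(R)$ satisfy $e^*_K\in\mathcal O_K$, and suppose the orbit of $e^*_k$ has dimension $\dim\mathcal O_K$. *Then $e^*$ is $G(R)$-conjugate to $e$.* Indeed, by properness $e^*$ lifts to a section of $Z$. By the assumption on dimensions, this section lies in $\mathcal O$. It lifts to $G$ by Hensel's lemma.

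**Proposition (1.3.2).** *Let $\mathbb O_k$ and $\mathbb O_K$ correspond.*

(i) *$r(H_k)=r(H_K)$.*

(ii) *The affinization of $\mathbb O_k$ is terminal if and only if that of $\mathbb O_K$ is.*

(iii) *Corresponding covers for a Levi subgroup induce corresponding covers for $G$.*

*Proof.* (i) Both numbers equal the rank of the group of invariants of $H/G_e^\circ$ in $\mathsf X(C^\circ)$. This lattice is the same on the two fibers, because $C^\circ$ is a reductive $R$-group.

(ii) **(1)**: We first show that the boundary divisors stay prime modulo $p$. The orbits $\Omega_K$ and $\Omega_k$ are affine, since their stabilizers are reductive. Their complements in $\mathfrak g_2$ are therefore divisors. Let $f_1,\dots,f_u$ be the equations of the components over $K$, and $g_1,\dots,g_v$ those over $k$. We may take $f_i\in R[\mathfrak g_2]$ with nonzero reduction $\bar f_i$.

These polynomials are semi-invariants of $G_0$, say with characters $\chi_i$ and $\psi_j$. A semi-invariant rational function is a unit on the open orbit, and it is determined up to a scalar by its character. Hence the $\chi_i$ form a basis of the lattice of characters of $G_0$ trivial on $C_K$. Likewise the $\psi_j$ form a basis of the lattice of characters trivial on $C_k$.

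The two lattices coincide. A character trivial on $C_K$ is trivial on $C$ by flatness. A character trivial on $C_k$ is trivial on the reductive $R$-group $C^\circ$. Its values on $A$ are then roots of unity of order prime to $p$ which reduce to $1$, so they equal $1$.

The two bases also span the same cone. Since $\bar f_i$ is a polynomial, $\chi_i$ is a nonnegative combination of the $\psi_j$. For the other inclusion we use geometric reductivity over $R$ ([Se], [F-vdK]): if $G_0$ acts on an $R$-algebra $B$, every invariant of $B\otimes k$ has a power which lifts to an invariant of $B$. Apply this to $B=R[\mathfrak g_2][s]$, where the weight of $s$ is chosen so that $g_js$ is invariant. We find that a power of $g_j$ lifts to a semi-invariant polynomial. Over $K$ this polynomial is a scalar times a monomial in the $f_i$. So a positive multiple of $\psi_j$ is a nonnegative combination of the $\chi_i$.

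Two bases of a lattice which span the same cone agree up to order. Thus $u=v$, and after renumbering and rescaling we have $\bar f_i=g_i$.

**(2)**: Let $D_i\subset Z$ be the divisor defined by $f_i$. By (1), $Z\setminus\mathcal O=\bigcup D_i$, and on each fiber the $D_i$ restrict to distinct reduced prime divisors. As $\sigma$ has no zero on $\mathcal O$, we have $\operatorname{div}\sigma=\sum a_iD_i$. So $\sigma$ has the same order $a_i$ along $D_{i,k}$ and $D_{i,K}$.

Let $B$ be the strict henselization of $Z$ at the generic point of $D_{i,k}$. By (1), a uniformizer of $R$ and a local equation $f$ of $D_i$ form a regular system of parameters of $B$. The cover $\mathbb O$ restricts to a finite étale cover of $\operatorname{Spec}B[1/f]$ whose monodromy group has order prime to $p$. By Abhyankar's lemma ([SGA1], XIII, §5), it is a disjoint union of Kummer covers obtained by adjoining $f^{1/m}$, with $p\nmid m$.

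Thus the cover has an étale branch over the generic point of $D_{i,k}$ if and only if some $m$ equals $1$. The same holds over $D_{i,K}$. Now (ii) follows from (1.1.1)(ii).

(iii) Take $P$, $L$ and $\mathbb O'$ over $R$, and let $x'$ be the base section of $\mathbb O'$, lying over $e'\in\mathfrak l(R)$. Choose $e^*\in e'+\mathfrak n(R)$ with $e^*_k$ in the induced orbit. The element $e_K^*$ lies in the closure of the induced orbit over $K$. The two induced orbits have the same dimension, and the dimension of an orbit can only drop under specialization. So $e_K^*$ lies in the induced orbit, and (1.3.1) applies to $e^*$.

Let $H$ be the stabilizer in $P$ of the section $(e^*,x')$ of $\mathfrak p\times_{\mathfrak l}\mathbb O'$. By (1.2), the orbit map of this section is smooth on both fibers, hence smooth. So $H$ is a smooth closed subgroup of $G_{e^*}$ which is open in each fiber. It is therefore open and closed. The two induced covers are the fibers of $G/H$, so they correspond. ∎

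(1.4) *Small pairs in classical Lie algebras*: In this paragraph $k=\mathbf C$. In $GL(n)$, the columns of the Young diagram of an induced orbit are the columns of the inducing orbits taken together. Centralizers are connected, so trivial covers induce trivial covers. Moreover $r(G_e)$ is the number of distinct column lengths. Hence (1.2.1) gives:

**Lemma (1.4.1).** *The pair $(gl(m)\oplus gl(n),\mathcal O_\alpha\times\mathcal O_\beta)$ is small in $gl(m+n)$ if and only if $\alpha$ and $\beta$ have no column length in common.*

Now let $G(N)$ be $SO(N)$ (resp. $Sp(N)$), with Lie algebra $\mathfrak g(N)$. Call an integer *free* if it is odd (resp. even), and *paired* otherwise. Let $e\in\mathcal O_\beta$, and let $m_j$ be the multiplicity of $j>0$ in $\beta$. The reductive centralizer is the determinant one part of
$$\prod_{j\text{ free}}O(m_j)\times\prod_{j\text{ paired}}Sp(m_j).$$
We use three consequences.

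- The rank $z(\beta):=r(G_e^\circ)$ is the number of free members of multiplicity two.
- The rank $\epsilon(\beta):=r(G_e)$ is $1$ if the group is orthogonal and $\beta$ has exactly two odd parts, which are equal. Otherwise it is $0$.
- If $\beta$ has $q$ distinct free members, the order $a(\beta)$ of $G_e/G_e^\circ$ is $2^{\max(q-1,0)}$ (resp. $2^q$).

Call $c\ge1$ *defective* for $\beta$ if an odd number of $\beta_1,\dots,\beta_c$ are paired, zeros included. Let $\mathcal O_\lambda$ be induced from the orbit $0\times\mathcal O_\beta$ of $gl(c)\oplus\mathfrak g(N)$, and let $\nu$ be the map attached to the trivial cover. The following is known ([C-M], 7.3; [Na 1], (1.5); [Ma], §4.2).

(a) If $c$ is not defective, then $\lambda=[\beta_1+2,\dots,\beta_c+2,\beta_{c+1},\dots]$ and $\deg\nu=1$.

(b) If $c$ is defective, then $\beta_c=\beta_{c+1}=j$ is paired, and
$$\lambda=[\beta_1+2,\dots,\beta_{c-1}+2,\ j+1,\ j+1,\ \beta_{c+2},\dots].$$
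Here $\deg\nu>1$, unless the group is orthogonal and $\beta$ has no odd member.

**Lemma (1.4.2).** *The pair $(gl(n)\oplus\mathfrak g(N),\mathcal O_\alpha\times\mathcal O_\beta)$ is small in $\mathfrak g(N+2n)$ if and only if the column lengths of $\alpha$ are distinct and are all defective for $\beta$.*

*Proof.* First let $\alpha$ be one column, of length $c$. In case (a), the trivial cover gives $1+\epsilon(\beta)-\epsilon(\lambda)$ exceptional divisors. This number is positive, because $\epsilon(\lambda)=1$ implies $\epsilon(\beta)=1$.

In case (b), $\lambda$ has one more free member than $\beta$, namely $j+1$, of multiplicity two. Hence $z(\lambda)=z(\beta)+1$ and $a(\beta)\deg\nu\ge a(\lambda)$. So the universal cover induces the universal cover, and the number of exceptional divisors is $1+z(\beta)-z(\lambda)=0$.

Now let $\alpha$ have columns $c_1,\dots,c_t$, with $s$ distinct lengths. Let $Y$ be built from $\mathcal O_\alpha\times\hat{\mathbb O}_\beta$. Let $Y_0$ be built from the cover $0\times\hat{\mathbb O}_\beta$ for $\prod GL(c_i)\times G(N)$. By (1.2.1) and (1.2.2), $Y_0\to Y$ has $t-s$ exceptional divisors. So our pair is small if and only if $Y_0\to X$ has exactly $t-s$ exceptional divisors.

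We can count these divisors by inducing one column at a time, in any order. A step of kind (b) makes $c$ non-defective and changes the status of no other integer. A step of kind (a) changes the status of no integer. So a step is small exactly when it is the first use of a length defective for $\beta$. This proves sufficiency. It also shows that there are more than $t-s$ exceptional divisors if some length is not defective.

Finally, suppose a defective length $c$ is repeated, and begin with two copies of it. The resulting partition $\lambda'$ has two new free members $j+3$ and $j+1$, each of multiplicity one. Thus $z(\lambda')=z(\beta)$, and these two steps give at least $2+z(\beta)-z(\lambda')=2$ exceptional divisors. The other steps give at least $t-s-1$, so the pair is not small. ∎

Criteria such as the following appear in [Na 3], [Ma] and [LMM]. We give a short proof of the form we need.

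**Lemma (1.4.3).** (i) *Let $L=S(GL(da)\times GL(d'b))$. The universal $L$-cover of $[d^a]\times[d'^{\,b}]$ has terminal affinization if and only if $d=d'$.*

(ii) *The universal $G(N)$-cover of $\mathcal O_\beta$ has terminal affinization if and only if every free positive integer $\le\beta_1$ is a member of $\beta$.*

*Proof.* (i) For a Levi subgroup of $SL(n)$, the degree of the universal cover is the greatest common divisor of all the parts, and induction preserves degrees of covers. If $d\ne d'$, cut both diagrams into rectangles of width $\gcd(d,d')$. The universal cover of the resulting orbit induces ours. This induction is not small, by (1.4.1) and (1.2.2), so terminality fails. If $d=d'$, every proper induction involves a rectangle of width less than $d$, and so gives a cover of degree less than $d$. Terminality then follows from (1.2.4).

(ii) Suppose a free positive integer $j\le\beta_1$ is missing. Subtract $2$ from each part larger than $j$, obtaining $\beta'$. Then $a(\beta')=a(\beta)$, and $\beta$ arises from $\beta'$ by a step of kind (a). So our cover is induced from a pair which is not small, and terminality fails.

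For the converse we use induction on $N$. Apply (1.2.4). If $P=G$, we are done. Otherwise the orbits in the $gl$ factors of $\mathfrak l$ are zero, because a nonzero orbit closure in $gl(n)$ has a nontrivial crepant resolution. By (1.2.2), our cover is then induced from a cover of some $0\times\mathcal O_{\beta'}$ in $gl(c)\oplus\mathfrak g(N-2c)$. That cover is universal, since a larger one would induce a larger cover.

If the step were of kind (a), we would have $a(\beta')=a(\beta)$. But the hypothesis would force $\beta_c=\beta_{c+1}+2$ to be free, and then $a(\beta')=a(\beta)/2$. So the step is of kind (b). The formula in (b) shows that $\beta'$ again satisfies the hypothesis. By induction and (1.4.2), our variety has a small crepant partial resolution which is terminal. Hence it is terminal. ∎

## §2. Main Results

(2.1) We return to an arbitrary $k$, with $G$ as in the conventions.

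**Proposition (2.1.1).** *Every nilpotent cover is induced from some $(P,\mathbb O')$ with $X'$ terminal and $b(\mathbb O')=0$. The map $Y(P,\mathbb O')\to X$ is then a $\mathbf Q$-factorial terminalization.*

*Proof.* For $p=0$ this is (1.2.4). For $p>0$, apply (1.2.4) to the corresponding complex cover and reduce the inducing cover modulo $p$. By (1.3.2), the reduction has terminal affinization, has $b=0$, and induces the given cover. The last assertion is (1.2.1)(i). ∎

Fix such a pair $(P,\mathbb O')$. The space $\mathfrak a=\mathsf X(L)_{\mathbf R}/\mathsf X(G)_{\mathbf R}$ is divided into chambers by the *walls* $\mathfrak a_M=\mathsf X(M)_{\mathbf R}/\mathsf X(G)_{\mathbf R}$. Here $M$ runs through the Levi subgroups in which $L$ is a maximal proper Levi subgroup. The chambers are the ample cones $C_{P'}$ of the varieties $G/P'$, for the parabolic subgroups $P'$ with Levi factor $L$.

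Call $\mathfrak a_M$ *small* if $(\mathfrak l,\mathcal O')$ is a small pair in $\mathfrak m$. Remove from $\mathfrak a$ the walls which are not small, and let $\mathcal D$ be the connected component containing $C_P$. It is an open convex cone. Write $Y_{P'}=Y(P',\mathbb O')$.

**Proposition (2.1.2).** *The $\mathbf Q$-factorial terminalizations of $X$ are in bijection with the chambers in $\mathcal D$, the chamber $C_{P'}$ giving $Y_{P'}$. Adjacent chambers in $\mathcal D$ give a flop. Every crepant partial resolution of $X$ is one of the varieties $Y(Q,\mathbb O_M)$ of* (1.2.2), *where $Q\supset P'$ and $C_{P'}\subset\mathcal D$.*

*Proof.* By (1.2.1), $\operatorname{Cl}(Y_{P'})_{\mathbf R}=\mathfrak a$ for every $P'$. The ample cone of $Y_{P'}$ is $C_{P'}$, because $Y_{P'}\to G/P'$ is affine and has a section.

Suppose $C_P$ and $C_{P'}$ are adjacent along a small wall $\mathfrak a_M$. Let $Q$ be the parabolic subgroup generated by $P$ and $P'$; its Levi factor is $M$. Applying (1.2.3) to $M$, and then (1.2.2), we obtain small maps
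$$Y_P\to Y(Q,\mathbb O_M)\leftarrow Y_{P'}.\tag{$*$}$$
The bundles $\mathcal L_\chi$ agree over $Y(Q,\mathbb O_M)^\circ$. So the induced isomorphism of class groups is the identity of $\mathfrak a$. The two chambers lie on opposite sides of the wall, so $(*)$ is a flop. Also $Y_{P'}\to X$ is a $\mathbf Q$-factorial terminalization.

Any chamber $C_{P'}\subset\mathcal D$ is reached from $C_P$ by crossing small walls. We thus obtain a terminalization $Y_{P'}\to X$ whose ample cone in $\operatorname{Cl}(Y_P)_{\mathbf R}$ is $C_{P'}$. It does not depend on the path, since it is the Proj of the section ring on $Y_P$ of a class in $C_{P'}$. Distinct chambers give distinct terminalizations.

Next, every movable class lies in $\bar{\mathcal D}$. If $\chi\notin\bar{\mathcal D}$, some facet of $\bar{\mathcal D}$ spans a wall $\mathfrak a_M$ with $\chi$ strictly on its other side. This wall is not small. Choose $C_{P'}\subset\mathcal D$ with a facet on it. The map $Y_{P'}\to Y(Q,\mathbb O_M)$ has an exceptional divisor, and this divisor is covered by contracted curves. These curves map finitely to fibers of $G/P'\to G/Q$, so $\chi$ is negative on them. The divisor is therefore a fixed component of every effective multiple of $\chi$.

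Finally, let $W\to X$ be a crepant partial resolution. Since $Y_P$ is terminal, every prime divisor of $W$ is also a prime divisor of $Y_P$. The map $Y_P\dashrightarrow W$ is defined outside codimension two. So a very ample line bundle on $W$ pulls back to a movable class $\chi$ with the same section ring.

The class $\chi$ lies in the relative interior of a face of some chamber $C_{P'}\subset\mathcal D$. Hence a multiple of $\chi$ is the pull-back to $Y_{P'}$ of an ample class on $Y(Q,\mathbb O_M)$, for some $Q\supset P'$. Taking Proj of the section ring gives $W=Y(Q,\mathbb O_M)$. If $W$ is $\mathbf Q$-factorial and terminal, the crepant projective map $Y_{P'}\to W$ is an isomorphism. ∎

(2.2) We now determine the flops $(*)$. Exactly one simple factor $\mathfrak s$ of the root system of $M$ is not contained in that of $L$. Its intersection with $\mathfrak l$ gives a maximal Levi subalgebra $\mathfrak l_1$ of $\mathfrak s$. Let $\mathcal O_1$ be the component of $\mathcal O'$ in $\mathfrak l_1$. We call $(\mathfrak s,\mathfrak l_1,\mathcal O_1)$ the *type* of the wall, and of the flop if the wall is small. By (1.2.1)(iii), the wall is small if and only if $(\mathfrak l_1,\mathcal O_1)$ is a small pair.

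The classical small pairs were found in (1.4). For the exceptional ones, put $z(\mathcal O)=b(\hat{\mathbb O})$. This is the dimension of the center of the reductive centralizer in the derived algebra.

**Proposition (2.2.1).** *The small pairs with $\mathfrak l$ maximal in a complex exceptional Lie algebra are those in the last column of the following table.*

| $\mathfrak g$ | $\mathcal O$ | $(\mathfrak l_0,\mathcal O_0)$ | small pairs inducing $\mathcal O$ |
|---|---|---|---|
| $E_6$ | $2A_1$ | $(D_5,0)$ | same |
| | $A_2+A_1$ | $(D_5,[2^2,1^6])$ | same |
| | $A_2+2A_1$ | $(A_4+A_1,0)$ | same |
| | $A_3+A_1$ | $(D_5,[3,2^2,1^3])$ | same |
| | $A_3$ | $(A_4,0)$ | $(A_4+A_1,0\times[2])$ |
| | $A_4$ | $(A_3,0)$ | $(D_5,[5,1^5])$ |
| | $A_4+A_1$ | $(A_2+2A_1,0)$ | $(D_5,[3^3,1])$ |
| | $D_5(a_1)$ | $(A_2+A_1,0)$ | $(2A_2+A_1,[3]\times0\times0)$ |
| | $D_5$ | $(2A_1,0)$ | $(D_5,[7,1^3])$ |
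| | $D_4(a_1)$ † | $(D_4,[2^2,1^4])$ | $(D_5,[3^2,1^4])$ |
| $E_7$ | $A_2+A_1$ | $(E_6,A_1)$ | same |
| | $A_3+A_2$ | $(D_6,[3,2^2,1^5])$ | same |
| | $A_4$ | $(D_5,[2^2,1^6])$ | $(D_5+A_1,[2^2,1^6]\times[2])$ |
| | $D_5(a_1)$ | $(A_4,0)$ | $(A_4+A_2,0\times[3])$ |
| | $E_6(a_1)$ | $(A_2+A_1,0)$ | $(A_3+A_2+A_1,[4]\times0\times0)$ |
| | $A_4+A_1$ † | $(A_4+A_1,0)$ | $(A_4+A_2,0\times[2,1])$, $(A_5+A_1,[2,1^4]\times0)$, $(A_6,[2^2,1^3])$, $(D_5+A_1,[2^4,1^2]\times0)$, $(E_6,A_2+2A_1)$ |
| $E_8$ | $A_3+A_2$ | $(E_7,(3A_1)')$ | same |
| | $A_4+A_1$ | $(E_6+A_1,A_1\times0)$ | same |
| | $A_4+2A_1$ | $(D_7,[2^4,1^6])$ | same |
| | $D_5+A_2$ | $(D_7,[3^3,2^2,1])$ | same |
| | $D_7(a_2)$ | $(A_4+2A_1,0)$ | $(A_4+A_3,0\times[2^2])$ |
| | $E_6(a_1)+A_1$ | $(A_4+A_1,0)$ | $(A_4+A_2+A_1,0\times[3]\times0)$ |
| | $D_7(a_1)$ | $(D_5+A_1,[3,2^2,1^3]\times0)$ | $(E_7,(A_5)')$ |

*Proof.* Take $G$ simply connected. The second and third columns are known data. The second lists all orbits with $z(\mathcal O)>0$. We have $z(\mathcal O)=2$ in the rows marked †, and $z(\mathcal O)=1$ in the others ([Ca], 13.1). The third gives the datum of (1.2.4) for the universal cover $\hat{\mathbb O}$. In each row it is the trivial cover of a rigid orbit $\mathcal O_0$ ([We]; see also [dG-E]). Let $\hat X$ be the affinization of $\hat{\mathbb O}$.

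Let $(\mathfrak l,\mathcal O')$ be a small pair with $\mathfrak l$ maximal, and take the universal $L$-cover of $\mathcal O'$. Then $Y^\circ$ is simply connected, and the induced cover has complement of codimension at least two in it. So the induced cover is $\hat{\mathbb O}$. By (1.2.1)(ii), $z(\mathcal O)=1+z(\mathcal O')$. Hence $\mathcal O$ appears in the table.

Suppose $z(\mathcal O)=1$. A nontrivial small partial resolution of $\hat X$ is the Proj of the section ring of a nonzero class in $\operatorname{Cl}(\hat X)_{\mathbf Q}=\mathbf Q$. So there are at most two. A small pair gives both, namely the two sides of $(*)$. Thus at most one small pair induces $\mathcal O$, up to conjugacy.

The listed orbit $\mathcal O'$ is induced from $\mathcal O_0$, so one of its covers induces $\hat{\mathbb O}$. It has $z(\mathcal O')=0$, by (1.4) or by the second column. The number of exceptional divisors is therefore $1-1=0$, and the listed pair is small.

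Suppose $z(\mathcal O)=2$. Then $\mathfrak l_0$ has corank two, so $(\mathfrak l_0,\mathcal O_0)$ is small by (1.2.1)(ii). Hence $\hat X$ is terminal and all walls are small. By (2.1.2), the pairs we want are obtained by inducing $\mathcal O_0$ to the maximal Levi subalgebras containing $\mathfrak l_0$. These are the listed ones. ∎

**Proposition (2.2.2).** *Over $\mathbf C$, as $G$ and $\mathbb O$ vary, the types of the flops $(*)$ are exactly* (A), (BCD) *and* (E). *Each occurs for some $X$ with exactly two $\mathbf Q$-factorial terminalizations.*

*Proof.* Let $S$ be the simply connected group of $\mathfrak s$, and $L_1\subset S$ the Levi subgroup of $\mathfrak l_1$. Let $\hat{\mathbb O}_1$ be the universal $L_1$-cover of $\mathcal O_1$, with affinization $\hat X_1$.

**(1)**: We claim that every wall, small or not, satisfies
$$b(\mathcal O_1)=0\quad\text{and}\quad\hat X_1\text{ is terminal}.\tag{T}$$
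We may assume that $[M,M]=S\times S'$. Write $\mathcal O'=\mathcal O_1\times\mathcal O_2$. The cover $\mathbb O'$ is homogeneous under $L_1\times S'$, so it is a finite quotient of $\hat{\mathbb O}_1\times\hat{\mathbb O}_2$. Since $X'$ is terminal, so is $\hat X_1\times\hat{\mathbb O}_2$, and hence so is $\hat X_1$, by (1.1.1). Also $b(\mathcal O_1)\le b(\mathcal O')\le b(\mathbb O')=0$.

This description also explains the word "type". Locally on $G/Q$, the flop $(*)$ is a finite quotient of the product of a fixed variety with the flop built from $(S,L_1,\hat{\mathbb O}_1)$.

**(2)**: Conversely, let $(\mathfrak l_1,\mathcal O_1)$ be a small pair satisfying (T), and let $\Gamma$ be the Galois group of $\hat{\mathbb O}_1\to\mathcal O_1$. Put
$$G=S\times[L_1,L_1],\qquad L=L_1\times[L_1,L_1],\qquad\mathbb O'=(\hat{\mathbb O}_1\times\hat{\mathbb O}_1)/\Gamma,$$
with $\Gamma$ acting diagonally. Taking $\Gamma$-invariants of rational Picard groups gives $b(\mathbb O')=2b(\mathcal O_1)=0$.

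Consider a boundary divisor of the product of the two Jacobson–Morozov resolutions. At its generic point one coordinate lies in $\mathcal O_1$, over which $\Gamma$ acts freely. So $\mathbb O'$ has the same ramification indices there as $\hat{\mathbb O}_1$, and $X'$ is terminal by (1.1.1). Here $\mathfrak a$ is a line and its only wall is small. By (2.1.2), the induced cover has exactly two terminalizations, joined by a flop of the given type.

**(3)**: It remains to list the small pairs satisfying (T).

In type $A$, the condition $b(\mathcal O_1)=0$ says that both diagrams are rectangles. By (1.4.3)(i) they have equal widths, and by (1.4.1) they have different heights. This is (A).

In types $B$, $C$, $D$, write $\mathcal O_1=\mathcal O_\alpha\times\mathcal O_\beta$. The condition $b(\mathcal O_1)=0$ says that $\alpha$ is a rectangle and $\epsilon(\beta)=0$. By (1.4.2), smallness then says that $\alpha$ is a single column whose length $c$ is defective for $\beta$.

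In the orthogonal case, the inverse image of $GL(c)$ in the spin group is connected and centralizes $\mathcal O_1$. It contains the kernel of $Spin\to SO$. So in all cases $\hat{\mathbb O}_1$ is the universal $G(N)$-cover of $\mathcal O_\beta$, and (1.4.3)(ii) applies. Among the partitions allowed there, $\epsilon(\beta)=1$ only for the orthogonal partitions $[2^{2m},1^2]$. This gives (BCD).

In exceptional types we use (2.2.1). Consider a row without †. The cover of $\mathcal O_1$ induced from $\mathcal O_0$ is $\hat{\mathbb O}_1$, since it induces a universal cover, and it has $b=0$. If $\mathfrak l_0=\mathfrak l_1$, it is terminal. Otherwise (1.2.1)(ii) gives a crepant exceptional divisor over $\hat X_1$. So (T) holds exactly in the ten rows marked "same".

In the rows marked †, $\hat X$ is terminal, so $\hat X_1$ is terminal too. The orbit $[3^2,1^4]$ has $b=0$. The five orbits in the $E_7$ row have $b=1$. For the first four this follows from (1.4). The last, $A_2+2A_1$ in $E_6$, has $z=1$ and connected centralizer. This gives (E). ∎

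We can now prove the main theorem.

**Theorem (2.2.3).** *Let $\mathbb O$ be a nilpotent cover in characteristic zero or in good characteristic, and let $X=\operatorname{Spec}k[\mathbb O]$.*

(1) *$X$ has a $\mathbf Q$-factorial terminalization.*

(2) *Every crepant partial resolution of $X$, and in particular every $\mathbf Q$-factorial terminalization, is a generalized Springer map.*

(3) *The $\mathbf Q$-factorial terminalizations of $X$ are in bijection with those of the corresponding complex cover. The bijection preserves the data $(P,\mathbb O')$, the flops $(*)$ and their types.*

(4) *Any two $\mathbf Q$-factorial terminalizations of $X$ are connected by a sequence of flops of types* (A), (BCD) *and* (E). *Over $\mathbf C$, no type can be omitted from this statement.*

*Proof.* Parts (1) and (2) are (2.1.1) and (2.1.2).

For (3), choose corresponding data $(P,\mathbb O')$ over $k$ and over $\mathbf C$, as in the proof of (2.1.1). The space $\mathfrak a$ and its walls depend only on the root datum. Apply (1.3.2)(i) and (iii) to each $M$. By (1.2.1)(ii), a wall is small over $k$ if and only if it is small over $\mathbf C$. So the cone $\mathcal D$ is the same over both fields, and (2.1.2) gives the bijection.

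For (4), join the two chambers by a sequence of adjacent chambers in the convex cone $\mathcal D$. Each crossing is a flop $(*)$. By (3) and (2.2.2), its type is in the list. The last assertion is also contained in (2.2.2). ∎

**Corollary (2.2.4).** *In good characteristic, any two $\mathbf Q$-factorial terminalizations of the normalization $X$ of $\bar{\mathcal O}$ are connected by the Mukai flops of* [Na 1] *and* [Fu 2]. *Moreover $X$ has a projective crepant resolution if and only if its complex counterpart does, and every such resolution is a Springer map $T^*(G/P)\to X$.*

Over $\mathbf C$ the last statement is the theorem of [Fu 1].

*Proof.* The first statement follows from (2.2.3)(3) and the complex case. For the second, the inducing cover $\mathbb O'$ is trivial because $\mathbb O$ is. So scalar multiplication acts on $X'$ with positive weights, and $\omega$ has weight one. If $X'$ is smooth, a 2-form of weight one vanishes at the vertex. As $\omega$ is non-degenerate there, $X'$ is a point. Thus $Y(P,\mathbb O')$ is smooth if and only if $\mathcal O'=0$. ∎

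Our description of the small walls also gives a closed form of the count in [Na 4], valid for all classical covers. Let $(\mathfrak l,\mathbb O')$ be as in (2.1.1). Let $t$ be the number of $gl$ blocks of $\mathfrak l$, and let $n_c$ be the number of blocks of size $c$. In types $B$, $C$, $D$, let $\mathcal O_\beta$ be the orbit in the remaining block $\mathfrak g(N)$, where $so(2)$ is counted as $gl(1)$. Let $q$ be the number of distinct sizes $c$ of blocks with zero orbit such that $c$ is defective for $\beta$. In type $A$ put $q=0$.

**Corollary (2.2.5).** *For classical simple $\mathfrak g$, the number of $\mathbf Q$-factorial terminalizations of $X$ is*
$$\kappa\cdot\frac{2^q\,t!}{\prod_cn_c!},$$
*where $\kappa=1-n_1/(2t)$ if $\mathfrak g$ is orthogonal and $N=0$, and $\kappa=1$ otherwise.*

*Proof.* We may work over $\mathbf C$. In the usual coordinates the walls are $x_i=x_j$ in type $A$. In the other types they are $x_i=\pm x_j$ and $x_i=0$. The exception is that, for orthogonal $\mathfrak g$ with $N=0$, the wall $x_i=0$ is absent for blocks of size one. In that case a fraction $n_1/t$ of the $2^tt!$ chambers merge in pairs. So there are $t!$ chambers in type $A$, and $\kappa2^tt!$ in the other types.

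By (T) and (1.4.3)(i), the orbits in the $gl$ blocks are rectangles of a common width. By (1.4.1), the wall $x_i=\pm x_j$ fails to be small exactly when the two blocks have the same size. By (1.4.2), the wall $x_i=0$ is small exactly when the block has zero orbit and defective size.

Hence $\mathcal D$ is a chamber of a reflection group $\prod_cW_c$ which preserves the whole arrangement. In type $A$, $W_c$ is the symmetric group on $n_c$ letters. Otherwise $W_c$ has type $D_{n_c}$ for the $q$ special sizes and type $B_{n_c}$ for the rest. Divide the number of chambers by the order of this group. ∎

**Example (2.3).** Let $G=Sp(8)$ and $p\ne2$, and let $\mathcal O$ have Jordan type $[4,2^2]$, so that $\dim\mathcal O=26$. The trivial cover is induced from the zero orbit of $gl(3)\oplus gl(1)$. It has two crepant resolutions, joined by a Mukai flop of type $A$.

The universal cover has degree four. It is induced from $gl(2)\oplus sp(4)$ and the double cover $k^4\setminus\{0\}$ of the orbit $\beta=[2,1^2]$. Here $X'=k^4$, so $Y(P,\mathbb O')$ is smooth. The integer $2$ is defective for $\beta$, so $t=q=1$, and there are again exactly two crepant resolutions. The flop between them has type (BCD). The fiber over the vertex is the isotropic Grassmannian of planes in $k^8$, of dimension $11$. For a Springer resolution $T^*(G/P)$ it would have dimension $13$. Thus flops outside the lists of [Na 1] and [Fu 2] are needed even between smooth crepant resolutions of a cover.
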